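# A sign-change proof that R-diagonal elements minimize free Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica, Shlyakhtenko and Speicher proved that, when the distribution of $a^*a$ is prescribed, the free Fisher information $\Phi^*(a,a^*)$ is smallest for an $R$-diagonal $a$. Their proof uses freeness with amalgamation and Fisher information relative to a completely positive map. We give a one-page proof from the definition of freeness. If $a=ux$, where $u$ is a Haar unitary free from a symmetric $x$, and $j$ is the conjugate variable of $x$, then $ju^*$ is the conjugate variable of $a$. The unwanted terms in the verification vanish by the symmetry $(u,x)\mapsto(-u,-x)$. We also give short proofs of the matrix and entropy versions, and of uniqueness of the minimizer.

## 1. Introduction

### Definitions

Throughout, $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $\|\cdot\|$ is the norm of $L^2(M,\tau)$.

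Let $y=(y_1,\dots,y_n)$ be a *self-adjoint family* in $M$, meaning that the adjoint acts on it through an involution of the indices. Let $B\subset M$ be a unital $*$-subalgebra. A *word* is a formal product, possibly empty, of letters $y_i$ and elements of $B$. Call $\xi\in L^2(M)$ a *score for $y_i$ over $B$* if

$$
\tau(\xi w)=\sum_{w=w'y_iw''}\tau(w')\,\tau(w'')\qquad\text{for every word }w. \tag{1}
$$

The sum runs over the occurrences of the letter $y_i$ in $w$. The free Fisher information is

$$
\Phi^*(y:B)=\min\Big\{\sum_i\|\xi_i\|^2:\ \xi_i\text{ is a score for }y_i\text{ over }B\Big\},
$$

with $\min\emptyset=\infty$. We omit $B$ when $B=\mathbb C$.

This is the definition of [V5, NSS1]. Indeed, projecting any score onto the closed span of the words gives the unique score in that span, the *conjugate variable*, and it has the least norm. In particular $\Phi^*(y)$ depends only on the distribution of $y$. Clearly $\Phi^*(y)\le\Phi^*(y:B)$. Taking adjoints in (1) shows that if $\xi$ is a score for $y_i$, then $\xi^*$ is a score for $y_i^*$.

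We write $L^2(y)$ for the closure of the polynomials in $y$. We put $\Phi^*(\mu)=\Phi^*(x)$ for a self-adjoint $x$ with law $\mu$.

A unitary $u$ is *Haar* if $\tau(u^k)=0$ for all $k\ne0$. An element is *$R$-diagonal* [NS] if it has the $*$-distribution of $ux$, where $u$ is a Haar unitary $*$-free from a self-adjoint $x$ with symmetric law. Dropping the word "symmetric" gives the same class. This standard fact is proved in the Appendix.

### The theorem

Fix a compactly supported probability measure $\nu$ on $[0,\infty)$. Let $\mu$ be the symmetric probability measure on $\mathbb R$ whose image under $t\mapsto t^2$ is $\nu$.

**Theorem A** ([NSS1, Theorem 1.1]). *If $a^*a$ has law $\nu$, then*

$$
\Phi^*(a,a^*)\ \ge\ 2\,\Phi^*(\mu),
$$

*with equality when $a$ is $R$-diagonal. If $\nu$ has a density $\rho$, this minimum equals*

$$
\frac{8\pi^2}{3}\int_0^\infty t\,\rho(t)^3\,dt\ \in[0,\infty]. \tag{2}
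$$

The constant in (2) is printed as $4/3$ in [NSS1], because the one-variable formula is quoted there in a different normalization. With definition (1), which is also theirs, it must be $8\pi^2/3$. To check this, note that a circular element of variance one has $\Phi^*(a,a^*)=2$ and $\int t\rho^3\,dt=3/(4\pi^2)$.

### Previous proofs

The inequality has a short proof, indicated in [NSS1, Remark 3.10]. The work lies in showing that the bound is attained. The proof in [NSS1, Section 3] passes to the matrix $\begin{pmatrix}0&a\\a^*&0\end{pmatrix}$ and has four steps.

1. It identifies $\Phi^*(a,a^*)/2$ with a Fisher information over $M_2(\mathbb C)$ relative to a completely positive map.
2. It identifies $\Phi^*(\mu)$ with a second such quantity, over the diagonal matrices.
3. It characterizes $R$-diagonality by freeness with amalgamation over the diagonal matrices.
4. It applies Shlyakhtenko's theorem [Sh] that such freeness makes the two quantities equal.

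The later treatments I know are also operator-valued. The paper [NSS2] uses operator-valued cumulants and liberation gradients to show that equality of relative Fisher informations forces freeness over a finite-dimensional subalgebra. Katsimpas and Skoufranis [KS] extend the method of [NSS1] to bi-free probability. The paper [NSS3] uses matrix integrals, but it concerns a different quantity, the microstates entropy.

### What is new

The contribution is the proof of attainment in §2.3. It replaces all four steps by one application of (1) and a change of sign. It uses no matrices, conditional expectations, completely positive maps or cumulants. Its only ingredient is an elementary lemma of Voiculescu, which we prove in full. The one-variable integral formula for $\Phi^*$ is quoted, as in [NSS1], only to rewrite $2\Phi^*(\mu)$ in the form (2).

The proof of Theorem A is Section 2. Sections 3 and 4 derive the other four theorems of [NSS1], so the shorter route loses nothing. In Section 4, the same change of sign and a differential equation for moments replace the combinatorial freeness argument of [NSS1, Proposition 5.1].

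Section 5 shows that there are no other minimizers when the minimum is finite. This was left open in [NSS1]. In view of [V6, NSS2], I claim only the direct scalar proof of $R$-diagonality as new there.

## 2. Proof of Theorem A

### 2.1 Adjoining a free algebra

**Lemma 1** (Voiculescu [V5, Proposition 3.6]). *Suppose $y$ is free from $B$, and $\xi\in L^2(y)$ is a score for $y_i$. Then $\xi$ is a score for $y_i$ over $B$. Hence $\Phi^*(y:B)=\Phi^*(y)$.*

*Proof.* Call a product $c_1\cdots c_k$ *reduced* if its factors have trace zero and are alternately polynomials in $y$ and elements of $B$. Every word is a linear combination of $1$ and reduced products. So it suffices to check (1) for a reduced product $w=c_1\cdots c_k$ with at least one factor from $B$.

Any such product $v$ satisfies

$$
\tau(pv)=0\qquad\text{for every polynomial }p\text{ in }y. \tag{3}
$$

To see this, merge $p$ with the first factor of $v$ if that factor is a polynomial. Then split the leading polynomial into a scalar and a part of trace zero. This writes $pv$ as a combination of nonempty reduced products, which have trace zero by freeness.

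By (3) and continuity, $\tau(\xi w)=0$. The right side of (1) is a sum of terms

$$
\tau(c_1\cdots c_{l-1}\,p)\ \tau(q\,c_{l+1}\cdots c_k),
$$

where $c_l,p,q$ are polynomials in $y$. One of $c_1\cdots c_{l-1}$ and $c_{l+1}\cdots c_k$ has a factor from $B$, so each term vanishes by (3). ∎

### 2.2 The lower bound

This is the observation of [NSS1, Remark 3.10], written without matrices. Let $x$ have law $\mu$. Its odd moments vanish, and

$$
\tau(x^{2k})=\tau((a^*a)^k)=\tau((aa^*)^k).
$$

Comparing inner products shows that

$$
Vx^{2k}=0,\qquad Vx^{2k+1}=a(a^*a)^k
$$

defines a partial isometry $V:L^2(x)\to L^2(M)$.

Let $\xi$ be a score for $a$ in the family $(a,a^*)$. By the Riesz representation theorem there is $j\in L^2(x)$ with $\|j\|\le\|\xi\|$ and $\tau(jf)=\tau(\xi\,Vf)$ for all $f\in L^2(x)$. Then $\tau(jx^{2k})=0$, and (1) gives

$$
\tau(jx^{2k+1})=\sum_{l=0}^k\tau((aa^*)^l)\,\tau((a^*a)^{k-l})=\sum_{r+s=2k}\tau(x^r)\,\tau(x^s).
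$$

These equations say that $j$ is a score for $x$. Hence $\|\xi\|^2\ge\Phi^*(\mu)$. The same holds for a score for $a^*$, so $\Phi^*(a,a^*)\ge2\Phi^*(\mu)$.

### 2.3 Attainment

Let $a=ux$, where $x$ has law $\mu$ and $u$ is a Haar unitary $*$-free from $x$. By §2.2 we may assume $\Phi^*(\mu)<\infty$. Let $j\in L^2(x)$ be the conjugate variable of $x$. By Lemma 1, it is a score for $x$ over the $*$-algebra generated by $u$.

Let $w$ be a word in $a=ux$ and $a^*=xu^*$. Apply (1) for $j$ to the word $u^*w$. Each letter of $w$ contains exactly one $x$, so

$$
\tau(ju^*w)=\sum_{w=w'aw''}\tau(u^*w'u)\,\tau(w'')\ +\sum_{w=w'a^*w''}\tau(u^*w')\,\tau(u^*w''). \tag{4}
$$

The pair $(-u,-x)$ has the same joint $*$-distribution as $(u,x)$, since it too consists of a Haar unitary and a free element of law $\mu$. This change of sign fixes $a$ and $a^*$, and it negates $u^*$. Therefore $\tau(u^*w')=0$, and the second sum vanishes. In the first sum, $\tau(u^*w'u)=\tau(w')$.

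So $ju^*$ is a score for $a$, and its adjoint is a score for $a^*$. Hence

$$
\Phi^*(a,a^*)\le2\|ju^*\|^2=2\Phi^*(\mu).
$$

### 2.4 The value of the minimum

If $\nu$ has density $\rho$, then $\mu$ has density $\sigma(s)=|s|\rho(s^2)$. For a compactly supported law with density $\sigma$, the one-variable formula states that

$$
\Phi^*(\mu)=\frac{4\pi^2}{3}\int_{\mathbb R}\sigma(s)^3\,ds\in[0,\infty]
$$

(see [V1, V5] and [MS, Chapter 8]). The substitution $t=s^2$ gives $\int_{\mathbb R}\sigma^3\,ds=\int_0^\infty t\rho^3\,dt$. This proves (2) and completes the proof of Theorem A. ∎

## 3. The matrix version

Give $M_d(M)$ the trace $\tau_d=\operatorname{tr}\otimes\tau$, where $\operatorname{tr}$ is normalized. For a self-adjoint family $Y=(Y_1,\dots,Y_n)$ in $M_d(M)$, let $[Y]$ denote the self-adjoint family of its $nd^2$ entries.

**Theorem B** ([NSS1, Theorems 1.2 and 1.3]).

1. *$\Phi^*([Y])\ge d^3\,\Phi^*(Y)$, with equality if $Y$ is free from $M_d(\mathbb C)$.*
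2. *The minimum of $\Phi^*([A,A^*])$, over all $(M,\tau)$ and all $A\in M_d(M)$ such that $A^*A$ has law $\nu$, is $2d^3\Phi^*(\mu)$. It is attained when $A$ is $R$-diagonal and $*$-free from $M_d(\mathbb C)$.*

The reduction to Theorem A is the calculation of [NSS1, Proposition 4.1], which we give in condensed form.

**Lemma 2.** *A matrix $\Xi\in M_d(L^2(M))$ is a score for $Y_r$ over $M_d(B)$ if and only if $d\,\Xi_{qp}$ is a score for $(Y_r)_{pq}$ over $B$ for all $p,q$.*

*Proof.* Let $e_{pq}$ be the matrix units. By multilinearity, it suffices to test $\Xi$ on the words

$$
W=(e_{pi_1}\otimes b_0)\,Y_{r_1}\,(e_{j_1i_2}\otimes b_1)\cdots Y_{r_k}\,(e_{j_kq}\otimes b_k)=e_{pq}\otimes w.
$$

Here $w=b_0(Y_{r_1})_{i_1j_1}b_1\cdots(Y_{r_k})_{i_kj_k}b_k$ is an arbitrary word in $[Y]$ and $B$.

The left side of (1) is $\tau_d(\Xi W)=d^{-1}\tau(\Xi_{qp}w)$. Cutting $W$ at $Y_{r_l}$ leaves $e_{pi_l}\otimes w'$ and $e_{j_lq}\otimes w''$. The product of their traces is $d^{-2}\tau(w')\tau(w'')$ if $(i_l,j_l)=(p,q)$, and zero otherwise. Multiplying by $d^2$ gives exactly (1) for $d\,\Xi_{qp}$ and $w$. ∎

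*Proof of Theorem B.* Since $\sum_{p,q}\|d\,\Xi_{qp}\|^2=d^3\|\Xi\|^2$, Lemma 2 gives

$$
\Phi^*([Y])=d^3\,\Phi^*(Y:M_d(\mathbb C)). \tag{5}
$$

Part 1 now follows from monotonicity in $B$ and Lemma 1.

Part 2 follows from part 1 and Theorem A, provided a matrix $A$ with the stated properties exists. Take $a=ux$ as in §2.3, and form the tracial free product $N=W^*(a)*M_d(\mathbb C)$. The map $z\mapsto(e_{1p}ze_{q1})_{p,q}$ is a trace-preserving isomorphism $N\cong M_d(e_{11}Ne_{11})$. It carries $M_d(\mathbb C)$ onto the scalar matrices. Let $A$ be the image of $a$. ∎

## 4. The entropy version

Call a self-adjoint family $z$ *standard* if it becomes a free family of variance-one semicirculars when each pair $(c,c^*)$ is replaced by $\big((c+c^*)/\sqrt2,\ (c-c^*)/(i\sqrt2)\big)$. For a self-adjoint family $y$ with $n$ letters, Voiculescu [V5] defines

$$
\chi^*(y)=\frac n2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(y+\sqrt t\,z)\Big)dt\ \in[-\infty,\infty). \tag{6}
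$$

Here $z$ is standard, is free from $y$, and has the same involution of indices.

**Theorem C** ([NSS1, Theorems 1.4 and 1.5]).

1. *If $a^*a$ has law $\nu$, then $\chi^*(a,a^*)\le2\chi^*(\mu)$, with equality when $a$ is $R$-diagonal.*
2. *$\chi^*([Y])\le d^2\big(\chi^*(Y)-\frac n2\log d\big)$, with equality if $Y$ is free from $M_d(\mathbb C)$.*

*Consequently, the maximum of $\chi^*([A,A^*])$ under the constraint of Theorem B(2) is $2d^2\big(\chi^*(\mu)-\frac12\log d\big)$. It is attained by the matrices described there.*

We use the Schwinger–Dyson characterization of semicircular families (compare [NSS1, Lemma 5.4]).

**Lemma 3.** *A self-adjoint family $z$ is standard and free from $B$ if and only if $z_i^*$ is a score for $z_i$ over $B$ for every $i$.*

*Proof.* The linear change of variables above preserves both conditions, so assume that all letters are self-adjoint.

A variance-one semicircular is its own score, by the Catalan recursion for its moments. Lemma 1, with the other letters adjoined to $B$, then gives "only if".

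Conversely, rotate a word that contains a letter $z_i$ so that it begins with this letter. Then (1) computes its trace from words with fewer letters from $z$. So the score condition determines the joint distribution of $z$ and $B$, which must be the standard free one. ∎

*Proof of Theorem C(1).* Let $(c,c^*)$ be standard and free from $(a,a^*)$. Let $x$ have law $\mu$, and let $s$ be a variance-one semicircular free from $x$. Put

$$
a_t=a+\sqrt t\,c,\qquad x_t=x+\sqrt t\,s,\qquad m_k(t)=\tau((a_t^*a_t)^k).
$$

By Lemma 3, for $t>0$ and $k\ge1$,

$$
m_k'(t)=\frac k{\sqrt t}\operatorname{Re}\tau\big(c^*a_t(a_t^*a_t)^{k-1}\big)=k\sum_{l=0}^{k-1}m_l(t)\,m_{k-1-l}(t).
$$

The law of $x_t$ is symmetric, so in the same way

$$
\frac d{dt}\tau(x_t^{2k})=\frac k{\sqrt t}\,\tau(sx_t^{2k-1})=k\sum_{l=0}^{k-1}\tau(x_t^{2l})\,\tau(x_t^{2(k-1-l)}).
$$

The values at $t=0$ agree, so $m_k(t)=\tau(x_t^{2k})$ by induction on $k$. Theorem A now gives

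$$
\Phi^*(a_t,a_t^*)\ge2\Phi^*(x_t), \tag{7}
$$

and (6) yields the inequality.

For equality, take $u,x,s$ to be $*$-free with $u$ Haar, and set $a=ux$ and $c=us$. (Haagerup and Larsen [HL] use models of this kind for sums of $R$-diagonal elements.) By Lemma 3, $s$ is its own score over the $*$-algebra generated by $u$ and $x$. So for any word $w$ in $a,a^*,c,c^*$, exactly as in (4),

$$
\tau(c^*w)=\sum_{w=w'cw''}\tau(w')\,\tau(w'')+\sum_{w=w'c^*w''}\tau(u^*w')\,\tau(u^*w'').
$$

The second sum vanishes by the symmetry $(u,x,s)\mapsto(-u,-x,-s)$. Thus $c^*$ is a score for $c$ over the $*$-algebra generated by $a$, and by taking adjoints $c$ is a score for $c^*$. By Lemma 3, $(c,c^*)$ is standard and free from $(a,a^*)$.

With this choice of $c$, the element $a_t=ux_t$ is $R$-diagonal. So (7) is an equality for every $t$. ∎

*Proof of Theorem C(2).* We follow [NSS1]. Let $B$ be the unital $*$-algebra generated by $[Y]$. Choose matrices $Z$ so that $\sqrt d\,[Z]$ is a standard family of the same type as $[Y]$, free from $B$. By Lemmas 2 and 3, $Z$ is standard and free from $M_d(B)$.

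By Theorem B(1),

$$
\Phi^*\big([Y]+\sqrt t\,\sqrt d\,[Z]\big)\ \ge\ d^3\,\Phi^*(Y+\sqrt r\,Z),\qquad r=d\cdot t. \tag{8}
$$

Insert this in (6) and change variables from $t$ to $r$. The result is

$$
\chi^*([Y])\le d^2\chi^*(Y)+\frac{nd^2}2\int_0^\infty\Big(\frac1{d+r}-\frac1{1+r}\Big)dr=d^2\Big(\chi^*(Y)-\frac n2\log d\Big).
$$

If $Y$ is free from $M_d(\mathbb C)$, then $Y$, $Z$ and $M_d(\mathbb C)$ are mutually free. Hence $Y+\sqrt r\,Z$ is free from $M_d(\mathbb C)$, and (8) is an equality for every $t$. ∎

## 5. There are no other minimizers

**Theorem D.** *Suppose $\Phi^*(\mu)<\infty$. Then every minimizer in Theorem A is $R$-diagonal. Every minimizer in Theorem B(2) is $R$-diagonal and $*$-free from $M_d(\mathbb C)$.*

*Proof.* Let $a$ be a minimizer in Theorem A, with conjugate variable $\xi$. In §2.2, the vector $j$ is the conjugate variable of $x$. It is therefore self-adjoint, and so it is a limit of real polynomials in $x$.

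The Hilbert space adjoint of the partial isometry $V$ sends $\xi^*$ to $j$, and minimality gives $\|\xi\|=\|j\|$. Hence $\xi^*=Vj$. Thus $\xi^*$ is a limit of elements $a\,q(a^*a)$ with $q$ a real polynomial, and it follows that

$$
a\xi=\xi^*a^*.
$$

So $\tau(\xi wa)=\tau(\xi^*a^*w)$ for every word $w$ in $a,a^*$. Expand both sides by (1) and cancel the common term $\tau(w)$:

$$
\sum_{w=w'aw''}\tau(w')\,\tau(w''a)=\sum_{w=w'a^*w''}\tau(a^*w')\,\tau(w'').
$$

If $w$ begins and ends with $a$, the first term on the left is $\tau(w)$, and all other terms involve only shorter words. Up to rotation and adjoint, every word either has this form or is $(a^*a)^k$. So $\nu$ determines the $*$-distribution of a minimizer. Since $ux$ is a minimizer, $a$ is $R$-diagonal.

For the matrix statement, (5) shows that a minimizer $A$ satisfies

$$
\Phi^*(A,A^*:M_d(\mathbb C))=\Phi^*(A,A^*)=2\Phi^*(\mu).
$$

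So $A$ is $R$-diagonal. It remains to show that $\Phi^*(y:B)=\Phi^*(y)<\infty$ forces $y$ to be free from $B$. This is due to Voiculescu [V6], and we include his liberation argument in elementary form.

The conjugate variables $\xi_i$ over $B$ lie in $L^2(y)$, because projecting them there does not lower their norms. Put $\delta=\sum_i(y_i\xi_i-\xi_iy_i)\in L^2(y)$. By (1),

$$
\tau(\delta w)=\sum_i\sum_{w=w'y_iw''}\big(\tau(w')\,\tau(y_iw'')-\tau(w'y_i)\,\tau(w'')\big).
$$

For a word in $y$ alone, the sum telescopes to zero. Hence $\delta=0$.

Any word containing letters from both $y$ and $B$ can be rotated to begin with a letter from $y$ and end with an element of $B$. The identity then expresses its trace through traces of shorter words. So the distributions of $y$ and of $B$ determine their joint distribution. Free copies of $y$ and $B$ satisfy the same hypothesis, by Lemma 1. Therefore $y$ is free from $B$. ∎

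## Appendix. The two definitions of R-diagonality agree

In [NSS1], an $R$-diagonal element is one distributed as $up$, where $u$ is Haar and $*$-free from an arbitrary self-adjoint $p$. This agrees with our definition because the $*$-distribution of $up$ depends only on the law of $p^2$ [NS]. Here is a direct proof.

Let $B=W^*(p)$. For $k\ge1$, $\varepsilon_l=\pm1$ and $b_l\in B$, we have

$$
\tau(b_0u^{\varepsilon_1}b_1\cdots u^{\varepsilon_k}b_k)=0
$$

whenever each $b_l$ lying between opposite powers of $u$ has trace zero. To see this, split the other $b_l$ into scalars and parts of trace zero, and use freeness.

This rule determines the joint distribution of $u$ and $B$ by induction on $k$, because a scalar between opposite powers lets them cancel. The rule also holds with $uv$ in place of $u$, for any unitary $v\in B$. Indeed, a $b_l$ between opposite powers is then either unchanged or conjugated by $v$.

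Write $p=v|p|$ with $v\in B$ unitary. Then $up=(uv)|p|$ has the $*$-distribution of $u|p|$, which depends only on the law of $p^2$. ∎
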